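\documentclass[11pt]{amsart}
\usepackage[a4paper,text={155mm,230mm},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}\setlist[enumerate,1]{font=\upshape}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\sm{\smallsetminus}
\def\gds{g_{ds}}
\def\gdsx{g_{ds}^X}
\def\sn{\mathrm{sn}}
\def\dsn{\mathrm{dsn}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Exact double slice genera]{Exact double slice genera in 4-manifolds for highly solvable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

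\begin{abstract}
For all integers $h,b\ge 0$, we construct a ribbon, algebraically doubly slice, and doubly $h$--solvable knot whose $X$--double slice genus equals
$\max\{0,\,b-\min(b_2^+(X),b_2^-(X))\}$
for every simply connected closed 4-manifold $X$. This sharpens a theorem of S.-G.~Kim and T.~Kim. The lower bound comes from an optimal obstruction to embedding the zero surgery in 4-manifolds with infinite cyclic fundamental group.

The construction also gives $h$--solvable knots of any prescribed topological 4--genus, for every $h$. This answers a question of Cha, which had been settled for $h\le 2$. Finally, we realize every possible pair of stabilizing and double stabilizing numbers by doubly $h$--solvable knots.
\end{abstract}
\maketitle

\section{Introduction}\label{section:introduction}

A knot in $S^3$ is \emph{doubly slice} if it is the equatorial cross-section of an unknotted 2--sphere in $S^4$. Allowing unknotted surfaces of higher genus leads to the \emph{double slice genus} $\gds(K)$ of Livingston and Meier \cite{LM}, which is at least twice the 4--genus $g_4(K)$. Allowing other ambient manifolds leads to the $X$--double slice genus of S.-G.~Kim and T.~Kim \cite{KK}. In this paper we compute the latter invariant exactly, in all simply connected closed 4-manifolds at once, for knots that lie arbitrarily deep in the doubly solvable filtration.

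\subsubsection*{Conventions}
We work in the topological locally flat category. Manifolds are compact and oriented. They are connected, except for the fillings defined below and the manifolds in Sections~\ref{section:signatures} and~\ref{section:robust}. We write $M(K)$ for the zero surgery on $K$, $\Sigma_q(K)$ for the $q$-fold branched cyclic cover, and $\Lambda=\Q[t^{\pm1}]$. For a 4-manifold $W$, put
\[
m(W)=\min\{b_2^+(W),\,b_2^-(W)\}.
\]

\subsubsection*{Double slice genus}
A \emph{$\Z$--surface} is a surface whose complement has infinite cyclic fundamental group. Let $X$ be a simply connected closed 4-manifold. The \emph{$X$--double slice genus} $\gdsx(K)$ is the least genus of a closed $\Z$--surface in $X$ meeting $S^3$ transversely in $K$, taken over all splittings $X=X_1\cup_{S^3}X_2$. We also write $g_H^X(K)$ for the least genus of a null-homologous surface in $X\sm\operatorname{int}D^4$ bounded by $K$, so that $g_H^{S^4}(K)=g_4(K)$.

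Orson and Powell \cite{OP} used the signature function to realize every value of $\gds-2g_4$. That function vanishes for \emph{algebraically doubly slice} knots, that is, knots with a hyperbolic Seifert matrix. Chen \cite{Chen} used Casson--Gordon invariants to show that $\gds$ is unbounded on algebraically doubly slice ribbon knots. The main theorem of \cite{KK} extends this by means of metabelian $L^2$--signatures: given $g$ and $n$, some algebraically doubly slice ribbon knot has $\gdsx(K)>g$ whenever $b_2(X)=n$ \cite[Theorem~C]{KK}.

There are much finer approximations to double sliceness than the Seifert form condition. Following Cochran, Orr, and Teichner \cite{COT1}, an \emph{$h$--solution} for $K$ is a spin 4-manifold $V$ with boundary $M(K)$ that satisfies two conditions. First, $H_1(M(K))\to H_1(V)$ is an isomorphism. Second, $H_2(V)$ has a basis of embedded surfaces $L_1,D_1,\dots,L_k,D_k$ with trivial normal bundles, disjoint except for one transverse point in each $L_i\cap D_i$, whose fundamental groups map into the derived subgroup $\pi_1(V)^{(h)}$. A knot is \emph{$h$--solvable} if it has an $h$--solution. It is \emph{doubly $h$--solvable} \cite{Kim} if it has $h$--solutions $V_1,V_2$ with $\pi_1(V_1\cup_{M(K)}V_2)\cong\Z$. Doubly slice knots are doubly $h$--solvable for all $h$, and for each $h$ there are doubly $h$--solvable knots that are not doubly slice \cite{Kim,CK}.

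\subsubsection*{Obstructions to bounding and embedding}
For a compact manifold $Y$ and a 4-manifold $V$, let
\[
\beta(Y)=\max_{p\in\{3,5\}}\dim_{\Z_p}H_2(Y;\Z_p),\qquad e(V)=\beta(V)-|\sign(V)|\ge 0.
\]

\begin{definition}\label{definition:robust}
A \emph{filling of size $n$} of a knot $J$ is a possibly disconnected 4-manifold $V$ whose oriented boundary is identified with $n$ disjoint copies of $M(J)$. We denote the meridians in these copies by $\mu_1,\dots,\mu_n$. The knot $J$ is \emph{$C$--robust} if
\[
e(V)+n\ \ge\ C\cdot\#\{\,i\mid \phi(\mu_i)=1\}
\]
for every $n$, every filling $V$ of size $n$, and every $\phi\in H^1(V;\Q)$.
\end{definition}

All of our lower bounds rest on the following theorem.

\begin{theoremalpha}\label{theorem:robust}
For all integers $h\ge0$ and $C\ge1$, there exists a doubly $h$--solvable knot that is $C$--robust.
\end{theoremalpha}

As in \cite{KK}, an \emph{$H_1$--embedding} is an embedding that induces an isomorphism on integral first homology. If $H_1(W)\cong\Z$, let $r(W)$ be the minimal number of generators of the $\Lambda$-module $H_1(W;\Lambda)$. Our main theorem is the following.

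\begin{theoremalpha}\label{theorem:main}
Let $h$, $a$, and $b$ be integers with $h\ge0$ and $0\le 2a\le b$. There exists a knot $K$ with the following properties.
\begin{enumerate}
\item $K$ is algebraically doubly slice and doubly $h$--solvable, and $H_1(\Sigma_q(K))=0$ for every prime power $q$. If $a=0$, then $K$ is ribbon.
\item If $M(K)$ has an $H_1$--embedding in a closed 4-manifold $W$, then $m(W)+r(W)\ge b$. In particular, $m(W)\ge b$ if $\pi_1(W)\cong\Z$.
\item For every simply connected closed 4-manifold $X$,
\[
\gdsx(K)=\max\{0,\,b-m(X)\}\quad\text{and}\quad g_H^X(K)=\max\{0,\,a-m(X)\}.
\]
\end{enumerate}
\end{theoremalpha}

\begin{remark}\label{remark:main}
\begin{enumerate}
\item The case $a=0$ and $b=g+1+\lfloor n/2\rfloor$ implies \cite[Theorems~C and~D]{KK}. Theorem~\ref{theorem:main} replaces the lower bounds there by exact values, holds at every level $h$, and needs no bound on $b_2(X)$. For example, a single ribbon knot has $\gdsx(K)=b$ for all definite $X$.
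\item The dependence on $m(X)$ cannot be removed: by \cite[Theorem~7.1]{KK}, every knot with Arf invariant zero has $\gdsx(K)=0$ when $X$ is the connected sum of $\gds(K)$ copies of $S^2\times S^2$. The embedding obstruction is also optimal. For $b\ge3$ and $\pi_1(W)\cong\Z$, the condition $m(W)\ge b$ is sufficient as well as necessary (Theorem~\ref{theorem:converse}).
\item Closed $\Z$--surfaces in $S^4$ of genus other than $1$ and $2$ are unknotted \cite[Theorem~11.7A]{FQ}, \cite[Theorem~1.1]{CP}. Thus $\gds(K)=b$ if $b\ne1,2$. The same holds for $b=1,2$ given a recent preprint of Conway on these two genera, as quoted in \cite{Jab}. We do not use that preprint.
\item The lower bounds apply in particular to smooth surfaces. The surfaces that attain them are only claimed to be locally flat.
\end{enumerate}
\end{remark}

\subsubsection*{The 4--genus of solvable knots}
Cha \cite[Remark~5.6]{Cha08} asked whether, for fixed $h$, there are $h$--solvable knots of arbitrarily large 4--genus. The methods of Gilmer \cite{Gil} and Cha \cite{Cha08} give such knots for $h\le1$, and Cha, Miller, and Powell \cite{CMP} settled the case $h=2$. To our knowledge the question has remained open for $h\ge3$. Taking $X=S^4$ in Theorem~\ref{theorem:main} answers it for all $h$.

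\begin{theoremalpha}\label{theorem:four-genus}
For all integers $h,a\ge0$, there exists a doubly $h$--solvable knot, and in particular an $h$--solvable knot, whose topological 4--genus is exactly $a$.
\end{theoremalpha}

As explained in \cite{CMP}, the obstacle for large $h$ has been the need to count generators of modules over noncommutative rings. We avoid such modules. From a filling of a satellite knot, we use a long piece of an infinite cyclic cover to build a filling of the companion. We choose patterns for which $t$ has finite order on the Alexander module. As a result, a single cohomology class takes the value $1$ on a definite proportion of the new meridians. This allows an induction on $h$ in which every coefficient system is abelian.

Several ingredients come from earlier work. Iterated satellites and their cobordisms are used as in \cite{COT2,CHL}, and counting generators to bound the genus goes back to \cite{Gil,Cha08}. Our use of covers is in the spirit of Cha's iterated $p$-covers \cite{Cha10} and of the approximation of $L^2$--signatures by compact pieces \cite{LS}, although no $L^2$--theory is needed here. The passage from surfaces to $H_1$--embeddings is from \cite{KK}, and the choice of the cyclotomic polynomial $\Phi_{30}$ follows \cite{Liv,KK}.

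\subsubsection*{Double stabilizing number}
The \emph{stabilizing number} $\sn(K)$ of Conway and Nagel \cite{CN} is the least $n$ such that $K$ bounds a null-homologous disk in $D^4\#nS^2\times S^2$. The \emph{double stabilizing number} $\dsn(K)$ is the least $n_1+n_2$ such that $K$ bounds disks in $D^4\#n_iS^2\times S^2$, $i=1,2$, whose union is a $\Z$--sphere. In \cite{KK} it is shown that $\dsn-2\sn$ is nonnegative and unbounded. There is no further constraint on these two numbers, at any level of the filtration.

\begin{theoremalpha}\label{theorem:dsn}
The knot in Theorem~\ref{theorem:main} can be chosen so that $\sn(K)=a$ and $\dsn(K)=b$.
\end{theoremalpha}

Section~\ref{section:signatures} collects facts about twisted signatures. In Section~\ref{section:knots} we construct the knots and study their Alexander modules. We prove Theorem~\ref{theorem:robust} in Section~\ref{section:robust}, parts (1) and (2) of Theorem~\ref{theorem:main} in Section~\ref{section:embedding}, and the remaining statements in Section~\ref{section:genus}.

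\section{Twisted signatures and cyclic covers}\label{section:signatures}

In this section, we record the standard facts that we need. Let $V$ be a 4-manifold and let $\psi\in H^1(V;\Z)=[V,S^1]$. Pulling back the universal cover and the $L$-fold cover of $S^1$ gives covers $\widetilde V$ and $V_L$, which may be disconnected. We have $H_*(V;\Lambda)=H_*(\widetilde V;\Q)$. For $\omega\in S^1$, let $\C_\omega$ be the coefficient system given by $t\mapsto\omega$, and let $\sign_\omega(V)$ be the signature of the intersection form on $H_2(V;\C_\omega)$.

Let $\sigma_K$ be the Levine--Tristram signature function, with $\sigma_K(1)=0$ and with its overall sign fixed by (1) below. The symbol $O(1)$ denotes a quantity bounded independently of $L$.

\begin{lemma}\label{lemma:standard}
\begin{enumerate}
\item Suppose that $\partial V=\bigsqcup_i M(K_i)$ and that $\psi$ takes the value $c_i$ on the meridian of $K_i$. If no $\omega^{c_i}$ is a root of the Alexander polynomial of $K_i$, then
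\[
\sign_\omega(V)-\sign(V)=\sum_i\sigma_{K_i}(\omega^{c_i}).
\]
\item The inequality $\dim H_2(V;\C_\omega)\le\beta(V)$ holds for all but finitely many $\omega$. It also holds for every $\omega$ whose order is a power of $3$ or of $5$.
\item $\sign(V_L)=\sum_{\omega^L=1}\sign_\omega(V)$ and $\beta(V_L)\le L\beta(V)+O(1)$.
\item If a 4-manifold $Z$ is glued to $V$ along a union $Y$ of boundary components, then
\[
e(V\cup_YZ)\le e(V)+2\beta(Z)+\beta(Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $M(K)$ bounds a 4-manifold over $S^1$ whose signature defect at $\omega$ is $\sigma_K(\omega)$; see \cite[Section~5]{COT2}. Cap off $V$ with these manifolds, after composing their maps to $S^1$ with maps of degree $c_i$. The resulting closed manifold has zero defect, since $\sign_\omega$ is a bordism invariant and $\Omega_4^{\mathrm{STop}}(S^1)=\Omega_4^{\mathrm{STop}}$. Now use Novikov additivity.

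(2) The chain complex of $\widetilde V$ is equivalent to a finite free complex over $\Z[t^{\pm1}]$. The rank of a matrix over a domain cannot increase under a homomorphism to a field. If $\omega$ has $p$-power order, apply this to $\Z[\omega]\to\Z_p$, $\omega\mapsto1$. For all but finitely many $\omega$, the ranks of the boundary maps at $\omega$ equal their ranks over $\Z[t^{\pm1}]$, and we apply it to $\Z[t^{\pm1}]\to\Z_p$, $t\mapsto1$.

(3) The first statement is the eigenspace decomposition of $H_2(V_L;\C)$. For the second, let $\rho$ be the rank of $H_2(V;\Z_p[t^{\pm1}])$. The universal coefficient theorem over the PID $\Z_p[t^{\pm1}]$ gives $\dim H_2(V_L;\Z_p)=L\rho+O(1)$ and $\rho\le\dim H_2(V;\Z_p)$.

(4) The Mayer--Vietoris sequence and Poincar\'e duality for $Y$ give $\beta(V\cup Z)\le\beta(V)+\beta(Z)+\beta(Y)$. Novikov additivity gives $|\sign(V\cup Z)|\ge|\sign(V)|-\beta(Z)$.
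\end{proof}

The next lemma plays the role usually played by the Cheeger--Gromov universal bound.

\begin{lemma}\label{lemma:caps}
For each closed 3-manifold $Y$ there is an integer $\kappa_Y\ge0$ with the following property. Let $Y_k\to Y$ be the $k$-fold cover associated with a class in $H^1(Y;\Z)$, and let $\phi\in H^1(Y_k;\Q)$ be pulled back from $Y$. Then $Y_k$ bounds a 4-manifold $Z$ such that $\phi$ extends over $Z$ and
\[
2\beta(Z)+\beta(Y_k)\le\kappa_Yk.
\]
\end{lemma}

\begin{proof}
Choose a map from $Y$ to a torus $T^r$ that induces an isomorphism on $H^1(-;\Z)$. The group $\Omega_3(T^r)\cong H_3(T^r)$ is generated by coordinate 3--tori. So there is a smooth bordism $Z_0$ over $T^r$ from $Y$ to a disjoint union of 3--tori. Fix a triangulation of $Z_0$.

Every class in $H^1(Y)$ extends over $Z_0$. Hence $Y_k\to Y$ extends to a $k$-fold cover $Z_0'\to Z_0$, and $\phi$ extends over $Z_0'$. The other boundary components of $Z_0'$ are 3--tori. On each of them $\phi$ vanishes on some primitive integral class, so we can fill it with $T^2\times D^2$ in such a way that $\phi$ extends. Call the result $Z$. The numbers of simplices and of boundary components of $Z_0'$ are at most $k$ times those of $Z_0$, and each $T^2\times D^2$ increases $\beta$ by at most $4$. The bound follows.
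\end{proof}

\section{A family of satellite knots}\label{section:knots}

In this section, we define the knots used throughout the paper and estimate how much of their Alexander modules can die in a filling.

Let $\Phi=\Phi_{30}$. It has degree $8$ and satisfies $\Phi(1)=1$, and $\Delta(t)=t^{-4}\Phi(t)$ satisfies $\Delta(t)=\Delta(t^{-1})$. Let $G$ be the companion matrix of $\Phi$. Then $B=(I-G)^{-1}$ is an integral matrix and $B-I=GB$.

Start with the standard genus $8$ Seifert surface of the unknot, regarded as a disk with bands whose cores form a symplectic basis $x_1,\dots,x_8,y_1,\dots,y_8$. By passing $y$-bands through $x$-bands, we obtain a surface $F_0$ with Seifert matrix
\[
A=\begin{pmatrix}0&B\\ B^T-I&0\end{pmatrix}.
\]
The union of the disk and the $x$-bands is still isotopic to a standard planar surface, and so is the union of the disk and the $y$-bands. Let $R=\partial F_0$.

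The knot $R$ is doubly slice, by the usual argument (cf.\ \cite{Sum}). The $x_i$ form a zero-framed unlink, and so do the $y_i$. We can therefore attach 2-handles to $F_0\times[-1,1]\subset S^4$ along the $x_i\times\{1\}$ in the upper hemisphere and along the $y_i\times\{-1\}$ in the lower one. The result is a 3--ball whose boundary meets $S^3$ in $R$.

For a knot $J$, let $R(J,J)$ be obtained by tying $J$, with zero framing, into each of the sixteen bands. Let $R(J,O)$ be obtained by tying $J$ into the eight $x$-bands only. For $u,v\ge0$, put
\[
K_{u,v}(J)=\bigl(\#^uR(J,J)\bigr)\,\#\,\bigl(\#^vR(J,O)\bigr).
\]
This is a satellite knot with pattern $\#^{u+v}R$. Its \emph{axes} are the meridians of the $16u+8v$ bands into which $J$ is tied. In $M(K_{u,v}(J))$, a neighborhood of each axis has been replaced by a copy of the exterior of $J$, and we identify the axis with the meridian of that copy.

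\begin{lemma}\label{lemma:knots}
Let $K=K_{u,v}(J)$.
\begin{enumerate}
\item $K$ is algebraically doubly slice, $\sigma_K=0$, and $H_1(\Sigma_q(K))=0$ for every prime power $q$. The knot $R(J,O)$ is ribbon.
\item The integral Alexander module of each of $R$, $R(J,J)$, and $R(J,O)$ is the direct sum of two copies of $\Z[t^{\pm1}]/\langle\Phi\rangle$. One is generated by the meridians of the $x$-bands and the other by those of the $y$-bands. The Blanchfield form is presented by each of the matrices
\[
\begin{pmatrix}0&\Delta\\ \Delta&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\Delta&0\\0&-\Delta\end{pmatrix}.
\]
\item If $J$ is doubly $h$--solvable, then $K$ is doubly $(h+1)$--solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). All three knots have Seifert matrix $A$. The band meridians generate the Alexander module, with presentation matrix
\[
tA-A^T=\begin{pmatrix}0&(tI-G)B\\ ((tG-I)B)^T&0\end{pmatrix}.
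\]
Row and column operations turn $tI-G$ into $\operatorname{diag}(1,\dots,1,\Phi)$, and $\Phi$ is symmetric. This gives the direct sum decomposition. The Blanchfield form is given by $(t-1)(A-tA^T)^{-1}$ (see \cite{FP}), so it vanishes on each summand. Since it is nonsingular, the summands have generators $x$ and $y$ that pair to $1/\Delta$. This gives the first matrix. As $\Phi(1)=1$, the element $z=(1-t)^{-1}$ exists in $\Z[t^{\pm1}]/\langle\Phi\rangle$, and $z+\bar z=1$. Then $x+zy$ and $x-\bar zy$ form an orthogonal basis with self-pairings $1/\Delta$ and $-1/\Delta$. This gives the second matrix.

For (1), the Seifert matrix of $K$ is a block sum of copies of $A$. It is therefore hyperbolic, and $\sigma_K=0$. The Alexander polynomial is a power of $\Phi_{30}$ and $30$ has three distinct prime factors, so all prime power branched covers are homology spheres \cite[Theorem~1.2]{Liv}. Cutting the eight $x$-bands turns $R(J,O)$ into a 9-component unlink, so $R(J,O)$ is ribbon.

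For (3), we adapt the construction of \cite[Section~3]{Kim}. Let $E_1,E_2$ be slice disk exteriors for the doubly slice knot $R'=\#^{u+v}R$ with $\pi_1(E_1\cup_{M(R')}E_2)\cong\Z$. Let $V_1,V_2$ be $h$--solutions for $J$ with $\pi_1(V_1\cup_{M(J)}V_2)\cong\Z$. For each axis, attach a copy of $V_i$ to $E_i$ by identifying the surgery solid torus of $M(J)$ with a neighborhood of the axis. The result $W_i$ has boundary $M(K)$.

By the Mayer--Vietoris sequence, $H_1(M(K))\to H_1(W_i)$ is an isomorphism and $H_2(W_i)$ is the sum of the copies of $H_2(V_i)$. In particular $W_i$ has an even form and torsion-free $H_1$, so it is spin. The axes are null-homologous in $W_i$, so each $\pi_1(V_i)$ maps into $\pi_1(W_i)^{(1)}$. Hence $\pi_1(V_i)^{(h)}$ maps into $\pi_1(W_i)^{(h+1)}$, and $W_i$ is an $(h+1)$--solution.

Finally, $W_1\cup W_2$ is obtained from $E_1\cup E_2$ and copies of $V_1\cup V_2$ by deleting neighborhoods of the axes and of the meridians of $J$ and gluing along copies of $S^1\times S^2$. The meridian of $J$ generates $\pi_1(V_1\cup V_2)\cong\Z$. Thus $\pi_1(W_1\cup W_2)\cong\pi_1(E_1\cup E_2)\cong\Z$.
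\end{proof}

For $\zeta\in S^1$, let $\cO_\zeta$ be the localization of $\C[t^{\pm1}]$ at the prime ideal $\langle t-\zeta\rangle$. It is a PID with involution, it is flat over $\Lambda$, and its residue field is $\C$.

\begin{lemma}\label{lemma:kernel}
Let $V$ be a filling of $K_{u,v}(J)$, let $\psi\in H^1(V;\Z)$, and let $c\ge1$. Let $N$ be the union of $d$ boundary components on whose meridians $\psi$ equals $c$, and let $\zeta$ be a root of $\Phi(t^c)$. Then $H_1(N;\cO_\zeta)$ is annihilated by $t-\zeta$ and has complex dimension $2d(u+v)$. The kernel $P$ of $H_1(N;\cO_\zeta)\to H_1(V;\cO_\zeta)$ satisfies
\[
\dim_\C P\le d(u+v)+\tfrac12e(V).
\]
\end{lemma}

\begin{proof}
Put $k=d(u+v)$ and $\tau=\Delta(t^c)$. The root $\zeta$ is simple, so $\tau$ generates the maximal ideal of $\cO_\zeta$. Also $\bar\tau=\tau$. The module $H=H_1(N;\cO_\zeta)$ and its Blanchfield form are obtained from those in Lemma~\ref{lemma:knots}(2) by the flat base change $t\mapsto t^c$. Thus $H\cong(\cO_\zeta/\tau)^{2k}=\C^{2k}$, and the Blanchfield form is $\theta/\tau$, where $\theta$ is a Hermitian form on $\C^{2k}$ of type $(k,k)$.

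We may assume that $l=\dim P-k$ is positive. Intersecting $P$ with maximal definite subspaces, we find $l$-dimensional subspaces $P_+,P_-\subset P$ on which $\theta$ is positive and negative definite, respectively.

Let $\gamma_1,\dots,\gamma_l$ be 1-cycles representing a basis of $P_+$ or of $P_-$. With coefficients in $\cO_\zeta$, choose 2-chains $\alpha_i$ in $N$ and $z_i$ in $V$ with $\partial\alpha_i=\tau\gamma_i$ and $\partial z_i=\gamma_i$. Then $w_i=\tau z_i-\alpha_i$ is a 2-cycle in $V$. To compute $w_i\cdot w_j$, take $z_i$ to be a product in a collar of $N$, and push $w_j$ to the inner end of the collar. Then $\alpha_i$ misses $w_j$, and
\[
w_i\cdot w_j=\tau^2(z_i\cdot z_j)+\epsilon\tau(\gamma_i\cdot\alpha_j).
\]
Here the last intersection is taken in $N$, and the sign $\epsilon$ depends only on conventions. By the definition of the Blanchfield form, $\gamma_i\cdot\alpha_j\equiv\theta(\gamma_i,\gamma_j)$ modulo $\tau$. So the Hermitian matrix $(w_i\cdot w_j)/\tau$ has entries in $\cO_\zeta$, and its value at $\zeta$ is the definite matrix $\epsilon\,(\theta(\gamma_i,\gamma_j))$.

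Let $\omega\in S^1\sm\{\zeta\}$ be close to $\zeta$. The cycles $w_i$ can be evaluated at $t=\omega$, and $\tau(\omega)$ is real and nonzero. Thus $P_+$ and $P_-$ give $l$-dimensional definite subspaces of $H_2(V;\C_\omega)$ of opposite signs. Hence
\[
2l\le\dim H_2(V;\C_\omega)-|\sign_\omega(V)|.
\]
The signature function of $K_{u,v}(J)$ vanishes. So for all but finitely many $\omega$, the right side is at most $e(V)$ by Lemma~\ref{lemma:standard}(1) and~(2).
\end{proof}

\section{Robust knots at every level of the filtration}\label{section:robust}

In this section, we prove Theorem~\ref{theorem:robust} by induction on $h$. For the first step, we use cables to prescribe averages of the signature function, as in \cite{Cha14}.

\begin{lemma}\label{lemma:base}
For each integer $C\ge1$, there is a $C$--robust knot with Arf invariant zero.
\end{lemma}

\begin{proof}
Write $\rho_q(J)=\frac1q\sum_{\omega^q=1}\sigma_J(\omega)$, so that $\rho_1(J)=0$. For $p\in\{3,5\}$, let $T_p$ be the $(2,p)$ torus knot with nonnegative signature function. Away from its jumps, $s\mapsto\sigma_{T_p}(e^{2\pi is})$ is twice the sum of the indicator functions of the intervals $(\frac{j}{2p},1-\frac{j}{2p})$, where $j$ is odd and $1\le j\le p-2$. The lengths of these intervals are multiples of $1/p$, and their endpoints give roots of unity of even order. Therefore $\rho_{p^k}(T_p)$ is independent of $k\ge1$. It equals $4/3$ for $p=3$ and $12/5$ for $p=5$.

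Let $J_p$ be the connected sum of $T_p$ and the mirror image of its $(p,1)$-cable. By the cabling formula \cite{Lit}, $\sigma_{J_p}(\omega)=\sigma_{T_p}(\omega)-\sigma_{T_p}(\omega^p)$ at roots of unity of odd order. It follows that $\rho_p(J_p)=\rho_p(T_p)$, and that $\rho_q(J_p)=0$ for every other power $q$ of $3$ or $5$. Put $J=\#^{2C}(J_3\,\#\,{-J_5})$. Its Arf invariant is zero, and
\begin{equation}\label{equation:averages}
\rho_3(J)\ge C,\qquad\rho_5(J)\le-C,\qquad\rho_{3^k}(J)=\rho_{5^k}(J)=0\quad\text{for }k\ne1.
\end{equation}

Let $V$ be a filling of $J$, and suppose that $\phi\in H^1(V;\Q)$ equals $1$ on $d$ of the meridians. Choose $c\ge1$ such that $\psi=c\phi$ is integral, and put $c_i=\psi(\mu_i)$. For $p\in\{3,5\}$, let $p^k$ be the largest power of $p$ dividing $c$. As $\omega$ runs over the $p^{k+1}$-th roots of unity, $\omega^{c_i}$ is equidistributed over a cyclic $p$-group, and this group has order $p$ when $c_i=c$.

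Roots of unity of prime power order are not roots of Alexander polynomials, so Lemma~\ref{lemma:standard}(1) applies to these $\omega$. By \eqref{equation:averages}, the average of $\sign_\omega(V)-\sign(V)$ is at least $Cd$ for $p=3$ and at most $-Cd$ for $p=5$. By Lemma~\ref{lemma:standard}(2), $|\sign_\omega(V)|\le\beta(V)$. Hence $\beta(V)-\sign(V)\ge Cd$ and $\beta(V)+\sign(V)\ge Cd$, that is, $e(V)\ge Cd$.
\end{proof}

The next lemma is the main step. It is essential that its constant does not depend on $J$ or on $\psi$.

\begin{lemma}\label{lemma:descent}
For all $u,v\ge0$ there is an integer $\kappa=\kappa(u,v)\ge1$ with the following property. Let $J$ be a $C$--robust knot, let $V$ be a filling of $K_{u,v}(J)$ of size $n$, let $\psi\in H^1(V;\Z)$, and let $c\ge1$. Let $\delta$ be the dimension of the subspace of $H_1(\widetilde V;\Q)$ spanned by all lifts of the axes in those boundary components for which $\psi(\mu_i)=c$. Then
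\[
\frac{C\delta}{30c}\le e(V)+\kappa n.
\]
\end{lemma}

\begin{proof}
Write $K=K_{u,v}(J)$, $M=M(\#^{u+v}R)$, $\ell=16u+8v$, and $c_i=\psi(\mu_i)$. We build fillings of $J$ from the cyclic covers of $V$ in four steps.

\smallskip
\emph{Step 1: splitting off the companions.}
We use the standard cobordism $E$ of \cite[Section~2]{CHL}. It is formed from $M\times[0,1]$ and $\ell$ copies of $M(J)\times[0,1]$ by identifying, at one end, a neighborhood of each axis with the surgery solid torus of a copy of $M(J)$. Its boundary consists of $-M(K)$, $M$, and $\ell$ copies of $M(J)$. The Mayer--Vietoris sequence gives $\beta(E)=\ell+1$. Attach a copy of $E$ to each boundary component of $V$, and call the result $U$. By Lemma~\ref{lemma:standard}(4),
\begin{equation}\label{equation:U}
e(U)\le e(V)+(2\ell+3)n.
\end{equation}

Up to homotopy, $U$ is obtained from $V$ by attaching 2-cells along the longitudes of the copies of $J$, and then 3-cells. The class $\psi$ vanishes on each copy of the exterior of $J$. So the lifts of these longitudes bound lifts of Seifert surfaces in $\widetilde V$. It follows that $\psi$ extends over $U$ and that $H_1(\widetilde V;\Q)\cong H_1(\widetilde U;\Q)$.

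The extended class vanishes on the $n\ell$ copies of $M(J)$ in $\partial U$, and it equals $c_i$ on the meridian in the $i$th copy of $M$. Since $\Phi$ divides $t^{30}-1$, Lemma~\ref{lemma:knots}(2) gives the following.
\begin{itemize}
\item[$(*)$] If $c_i\ne0$, then $t^{30c_i}$ acts trivially on the rational first homology of the preimage in $\widetilde U$ of the $i$th copy of $M$.
\end{itemize}

\smallskip
\emph{Step 2: choosing a cohomology class.}
Consider the copies of $M(J)$ in $\partial U$ that come from components with $c_i=c$. Choose one lift to $\widetilde U$ of each, and let $\eta_1,\eta_2,\dots$ be the meridians in these lifts. They are homologous to lifts of the axes, so the classes $t^j\eta_s$ span a subspace of $H_1(\widetilde U;\Q)$ of dimension $\delta$. By $(*)$, we have $t^{j+30c}\eta_s=t^j\eta_s$. Choose a basis of the subspace among the classes $t^j\eta_s$ with $0\le j<30c$, and choose $\phi\in H^1(\widetilde U;\Q)$ equal to $1$ on this basis. Then, for any $30c$ consecutive values of $j$, there are at least $\delta$ pairs $(j,s)$ with $\phi(t^j\eta_s)=1$.

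\smallskip
\emph{Step 3: passing to a compact manifold.}
Represent $\psi$ by a map $f\colon U\to S^1$ transverse to $1$, such that $F=f^{-1}(1)$ misses the boundary components on which $\psi$ vanishes. (One may use smooth transversality here, since $U$ is smoothable away from a point in each component \cite[Section~8.2]{FQ}.) Then $F$ is a compact, properly embedded, bicollared 3-manifold. Let $F'$ be $F$ with an open collar of its boundary removed.

Let $L$ be a positive multiple of $30c$ and of all the nonzero $30c_i$. Lift a bicollar $F\times[-1,1]$ to $U_L$, and put
\[
U'=U_L\sm\operatorname{int}(F'\times[-1,1]).
\]
Then $\partial U'$ is the disjoint union of $\partial U_L$ and a closed 3-manifold $Y\cong\partial(F'\times[-1,1])$ that does not depend on $L$. Novikov additivity gives $\sign(U')=\sign(U_L)$, and the Mayer--Vietoris sequence gives $\beta(U')\le\beta(U_L)+\beta(Y)$. By Lemma~\ref{lemma:standard}(1), $\sign_\omega(U)=\sign(U)$ for all but finitely many $\omega$, because $\sigma_R=0$ and $\psi$ vanishes on the copies of $M(J)$. Lemma~\ref{lemma:standard}(3) now gives $\sign(U_L)=L\sign(U)+O(1)$ and
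\begin{equation}\label{equation:U-prime}
e(U')\le Le(U)+O(1).
\end{equation}

Let $\widetilde f\colon\widetilde U\to\R$ be the lift of $f$. We identify $U_L\sm(F\times(-1,1))$ with $\widetilde f^{-1}[0,L]$, and restrict $\phi$ to it. Up to homotopy, $U'$ is obtained from this piece by attaching a cylinder $\partial F\times[-1,1]$ that joins the copies of $\partial F$ at levels $0$ and $L$. These two copies differ by $t^L$. By $(*)$, the class $\phi$ has the same restriction to both. So $\phi$ extends over $U'$ by the Mayer--Vietoris sequence.

The boundary of $U'$ contains $n\ell L$ copies of $M(J)$. By Step~2, $\phi$ equals $1$ on at least $\delta L/(30c)$ of their meridians.

\smallskip
\emph{Step 4: capping off the other boundary components.}
Let $M_k$ be the connected $k$-fold cyclic cover of $M$. The part of $\partial U_L$ over the $i$th copy of $M$ consists of $L$ copies of $M$ if $c_i=0$, and of $|c_i|$ copies of $M_{L/|c_i|}$ otherwise. So each of these components is $M$ or some $M_{30k}$, and their degrees over $M$ add up to $nL$.

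Since $t^{30}$ acts trivially on $H_1(M;\Lambda)$, the Wang sequence gives
\[
b_1(M_{30k})=1+\dim_\Q H_1(M;\Lambda)\quad\text{for every }k\ge1.
\]
The pullback $H^1(M_{30};\Q)\to H^1(M_{30k};\Q)$ is injective, hence an isomorphism. We can therefore apply Lemma~\ref{lemma:caps} to $M$ and to $M_{30}$, and cap off all these components so that $\phi$ extends. By Lemma~\ref{lemma:standard}(4), this increases $e$ by at most $\kappa_0nL$, where $\kappa_0=\max\{\kappa_M,\kappa_{M_{30}}\}$ depends only on $u+v$. We also cap off $Y$, using Lemma~\ref{lemma:caps} with $k=1$. This increases $e$ by at most $\kappa_Y=O(1)$.

\smallskip
We have obtained a filling $V'$ of $J$ of size $n\ell L$, with a class that equals $1$ on at least $\delta L/(30c)$ meridians. Since $J$ is $C$--robust, \eqref{equation:U} and \eqref{equation:U-prime} give
\[
\frac{C\delta L}{30c}\le e(V')+n\ell L\le L\bigl(e(V)+(\kappa_0+3\ell+3)n\bigr)+O(1).
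\]
Divide by $L$ and let $L\to\infty$. The lemma follows with $\kappa=\kappa_0+3\ell+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:robust}]
Knots with Arf invariant zero are doubly $0$--solvable \cite[Corollary~2.9]{Kim}, so Lemma~\ref{lemma:base} gives the case $h=0$.

Assume the theorem for $h$ and all constants. Given $C$, let $\kappa=\kappa(C,0)$, and choose a doubly $h$--solvable knot $J$ that is $8\kappa$--robust. The knot $K=K_{C,0}(J)$ is doubly $(h+1)$--solvable by Lemma~\ref{lemma:knots}(3). We claim that it is $C$--robust.

If not, there are a filling $V$ of $K$ of size $n$ and a class $\phi\in H^1(V;\Q)$, equal to $1$ on exactly $d$ meridians, such that
\begin{equation}\label{equation:contrary}
e(V)+n<Cd.
\end{equation}
Choose $c\ge1$ such that $\psi=c\phi$ is integral, and let $N$ be the union of the $d$ corresponding boundary components. The axes generate the Alexander module of $K$, so the number $\delta$ of Lemma~\ref{lemma:descent} is the dimension of the image of $H_1(N;\Lambda)\to H_1(V;\Lambda)$. The complexification of this image is the direct sum of its localizations at the $8c$ roots of $\Phi(t^c)$. By Lemma~\ref{lemma:kernel} and \eqref{equation:contrary}, each localization has dimension at least $Cd-\frac12e(V)>\frac12Cd$. Thus $\delta>4cCd$. Lemma~\ref{lemma:descent} and \eqref{equation:contrary} now give
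\[
\frac{16}{15}\,\kappa Cd<\frac{8\kappa\delta}{30c}\le e(V)+\kappa n<\kappa Cd,
\]
which is impossible.
\end{proof}

\section{$H_1$--embeddings of the zero surgery}\label{section:embedding}

In this section, we choose the knot of Theorem~\ref{theorem:main} and prove parts (1) and (2). Fix $h\ge0$ and $0\le2a\le b$, and let $\kappa=\kappa(a,b-2a)$. By Theorem~\ref{theorem:robust}, there is a doubly $h$--solvable knot $J$ that is $C$--robust for some $C>30(2b+\kappa)$. For the rest of the paper, let
\[
K=K_{a,\,b-2a}(J).
\]
(When $b=0$, this is the unknot.)

Let $\cO=\cO_\zeta$ with $\zeta=e^{2\pi i/30}$. Let $H=H_1(M(K);\cO)$, and let $S\subset H$ be the subspace spanned by the axes. By Lemma~\ref{lemma:knots}(2),
\[
\dim_\C H=2(b-a),\qquad\dim_\C S=2a+(b-2a)=b.
\]
We call a connected 4-manifold $V$ an \emph{$H_1$--filling} if $\partial V=\pm M(K)$ and $H_1(M(K))\to H_1(V)$ is an isomorphism. In that case, let $P(V)$ be the kernel of $H\to H_1(V;\cO)$.

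\begin{lemma}\label{lemma:one-side}
Let $V$ be an $H_1$--filling.
\begin{enumerate}
\item $\dim P(V)\le b-a+m(V)$.
\item If $m(V)<b$, then $S\subset P(V)$.
\item $m(V)\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the orientation changes neither $m(V)$ nor $P(V)$, so we may assume that $V$ is a filling of size one. Since $H_1(V,\partial V)=0$, the group $H_2(V)\cong H^2(V,\partial V)$ is free. The map $H_2(V)\to H_2(V,\partial V)$ is onto, so the intersection form is nonsingular. As $H_1(V)$ is also free, we get $\beta(V)=b_2^+(V)+b_2^-(V)$, and so $e(V)=2m(V)$.

Part (1) is now Lemma~\ref{lemma:kernel} with $c=d=1$. If $m(V)<b$, then Lemma~\ref{lemma:descent} with $n=c=1$ gives $C\delta\le30(2b+\kappa)<C$. Hence $\delta=0$, which proves (2). If $m(V)<a$, then (1) and (2) give $b=\dim S\le b-a+m(V)<b$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(1) and (2)]
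Part (1) follows from Lemma~\ref{lemma:knots}.

For (2), suppose that $M(K)\subset W$ is an $H_1$--embedding. Every loop in $W$ is homologous to a loop in $M(K)$, and so has intersection number zero with $M(K)$. Thus $M(K)$ separates $W$ into two pieces $W_1$ and $W_2$. The isomorphism $H_1(M(K))\to H_1(W)$ factors through $H_1(W_i)$, so $H_1(W_i)=H_1(M(K))\oplus G_i$ for some group $G_i$. The Mayer--Vietoris sequence gives $H_1(W)\cong\Z\oplus G_1\oplus G_2$. Hence $G_i=0$, and each $W_i$ is an $H_1$--filling.

Classes supported in $W_1$ are orthogonal to classes supported in $W_2$, so $m(W)\ge m(W_1)+m(W_2)$. We may assume that $m(W)<b$. Put $P_i=P(W_i)$. By Lemma~\ref{lemma:one-side}, we have $S\subset P_1\cap P_2$ and
\[
\dim(P_1+P_2)\le\dim P_1+\dim P_2-b\le\dim H+m(W)-b.
\]

The kernel of $H\to H_1(W;\cO)$ is $P_1+P_2$. Indeed, let $f_i\colon H\to H_1(W_i;\cO)$ be induced by inclusion, and suppose that $x\in H$ dies in $W$. By the Mayer--Vietoris sequence, $(f_1(x),0)=(f_1(y),f_2(y))$ for some $y\in H$. Then $x=(x-y)+y\in P_1+P_2$.

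Therefore $H_1(W;\cO)$ contains a submodule that is annihilated by $t-\zeta$ and has dimension at least $b-m(W)$. Since $\cO$ is a PID, every submodule of $H_1(W;\cO)$ is generated by $r(W)$ elements. Hence $r(W)\ge b-m(W)$. Finally, $r(W)=0$ if $\pi_1(W)\cong\Z$.
\end{proof}

\section{The $X$--double slice genus and the double stabilizing number}\label{section:genus}

In this section, we finish the proofs of Theorems~\ref{theorem:main}, \ref{theorem:four-genus}, and~\ref{theorem:dsn}. The first lemma is the construction in the proof of \cite[Theorem~B]{KK} (see also \cite[Section~5]{Cha08}). We include the argument because we need to keep track of the signature.

\begin{lemma}\label{lemma:surfaces}
Let $X$ be a simply connected closed 4-manifold.
\begin{enumerate}
\item There is an $H_1$--filling $V$ with $m(V)=m(X)+g_H^X(K)$.
\item There is an $H_1$--embedding of $M(K)$ in a closed 4-manifold $W$ with $\pi_1(W)\cong\Z$ and $b_2^\pm(W)=b_2^\pm(X)+\gdsx(K)$.
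\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1$ be simply connected with boundary $S^3$, and let $F_1\subset X_1$ be a null-homologous surface of genus $g_1$ bounded by $K$. Attach a zero-framed 2-handle along $K$, and close up $F_1$ with its core. The closed surface $\widehat F$ pairs trivially with all second homology classes. So it has a trivial normal bundle, and the first homology of its exterior is $\Z$, generated by a meridian. Frame $\widehat F$ so that the push-offs of its curves are null-homologous in the exterior. Replace $\widehat F\times D^2$ by the product of a handlebody with $S^1$.

The result $V_1$ is an $H_1$--filling with $b_2(V_1)=\chi(V_1)=b_2(X_1)+2g_1$. The piece removed and the piece inserted have zero intersection forms, so $\sign(V_1)=\sign(X_1)$. This proves (1).

For (2), let $F_1\cup F_2\subset X_1\cup X_2=X$ be a $\Z$--surface realizing $\gdsx(K)$. It is null-homologous \cite[Lemma~5.1]{CP}, and hence so is each $F_i$. Apply the construction to both halves, and put $W=V_1\cup_{M(K)}V_2$. Then $H_1(M(K))\to H_1(W)$ is an isomorphism. The maps $\pi_1(X_i\sm F_i)\to\pi_1(V_i)$ are onto. So $\pi_1(W)$ is a quotient of $\pi_1(X\sm(F_1\cup F_2))\cong\Z$, and therefore $\pi_1(W)\cong\Z$. Additivity of the Euler characteristic and of the signature gives $b_2^\pm(W)$.
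\end{proof}

For the upper bounds we use two existence theorems, due to Feller and Lewark and to Conway, Piccirillo, and Powell.

\begin{theorem}\label{theorem:existence}
Suppose that the Blanchfield form of a knot $K'$ is presented by a Hermitian matrix $\lambda(t)$ over $\Z[t^{\pm1}]$.
\begin{enumerate}
\item \textup{\cite[Theorem~1.1]{FL}} If $\lambda$ has size $2g$ and $\lambda(1)$ has signature zero, then $K'$ bounds a $\Z$--surface of genus $g$ in $D^4$.
\item \textup{\cite[Theorem~1.7]{CPP}} If $N$ is a simply connected 4-manifold with boundary $S^3$ whose intersection form is isometric to $\lambda(1)$, then $K'$ bounds a $\Z$--disk in $N$.
\end{enumerate}
\end{theorem}

The sign convention for presentations plays no role below, since each matrix in Lemma~\ref{lemma:knots}(2) is congruent to its negative.

\begin{proof}[Proof of Theorem~\ref{theorem:main}(3)]
Put $m=m(X)$. Lemmas~\ref{lemma:surfaces}(1) and~\ref{lemma:one-side}(3) give $g_H^X(K)\ge a-m$. Lemma~\ref{lemma:surfaces}(2) and Theorem~\ref{theorem:main}(2) give $\gdsx(K)\ge b-m$.

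We now construct surfaces. By the classification of indefinite unimodular forms and Freedman's classification \cite[Section~10.1]{FQ}, we can write
\[
X\cong X_0\#Q_1\#\cdots\#Q_m,\qquad b_2^+(Q_j)=b_2^-(Q_j)=1.
\]
(If the form is odd and $m\ge1$, choose $Q_1$ odd, with the Kirby--Siebenmann invariant needed to match that of $X$.) The form of $Q_j$ is the value at $t=1$ of one of the two matrices in Lemma~\ref{lemma:knots}(2). By Theorem~\ref{theorem:existence}, each of $R(J,J)$ and $R(J,O)$ bounds a $\Z$--surface of genus one in $D^4$. Each also bounds a $\Z$--disk in the punctured $Q_j$, for every $j$ and either orientation.

Cap each of the $a$ summands $R(J,J)$ of $K$ with one of these $\Z$--surfaces on each side of $S^3$. Cap each of the $b-2a$ summands $R(J,O)$ with one of them on one side, and with a ribbon disk in $D^4$ on the other. In both cases the union is a $\Z$--surface by the Seifert--Van Kampen theorem. In the second case this uses that the knot group surjects onto the group of a ribbon disk.

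Apart from the ribbon disks, we use $2a+(b-2a)=b$ caps. Choose $\min\{b,m\}$ of them to be disks in distinct $Q_j$, and the others to be genus one surfaces in $D^4$. Take the boundary connected sum of the pairs on each side of $S^3$, and add $X_0$ and the unused $Q_j$ by connected sum away from the surface. A connected sum of $\Z$--surfaces is a $\Z$--surface. We thus obtain a $\Z$--surface of genus $\max\{0,b-m\}$ in $X$ with cross-section $K$.

For $g_H^X(K)$, work on one side only. Use ribbon disks for the summands $R(J,O)$, disks in distinct $Q_j$ for $\min\{a,m\}$ of the summands $R(J,J)$, and genus one surfaces for the rest. All of these are null-homologous \cite[Lemma~5.1]{CP}. Together they give a null-homologous surface of genus $\max\{0,a-m\}$ in $X\sm\operatorname{int}D^4$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem:four-genus} and~\ref{theorem:dsn}]
Theorem~\ref{theorem:four-genus} is Theorem~\ref{theorem:main} with $b=2a$ and $X=S^4$.

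Applying Theorem~\ref{theorem:main}(3) to $X=nS^2\times S^2$ gives $\sn(K)=a$ and $\dsn(K)\ge b$. In the construction above, take $X=bS^2\times S^2$ and every $Q_j=S^2\times S^2$. Then the surface is a sphere, and each side of $S^3$ is a connected sum of $D^4$ with copies of $S^2\times S^2$. Hence $\dsn(K)\le b$.
\end{proof}

We end by showing that the embedding obstruction in Theorem~\ref{theorem:main}(2) is optimal.

\begin{theorem}\label{theorem:converse}
The manifold $M(K)$ has an $H_1$--embedding in some closed 4-manifold $W$ with $\pi_1(W)\cong\Z$ and $b_2^+(W)=b_2^-(W)=b$. If $b\ge3$, then it has an $H_1$--embedding in a given closed 4-manifold $W$ with $\pi_1(W)\cong\Z$ if and only if $m(W)\ge b$.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lemma:surfaces}(2) with $X=S^4$. For the second, it remains to consider $W$ with $m(W)\ge b\ge3$.

Hambleton and Teichner \cite{HT} proved that a closed 4-manifold with fundamental group $\Z$ and $b_2-|\sign|\ge6$ is the connected sum of $S^1\times S^3$ and a simply connected manifold. So $W\cong(S^1\times S^3)\#X$ with $m(X)\ge b$, and $\gdsx(K)=0$. Lemma~\ref{lemma:surfaces}(2) gives an $H_1$--embedding of $M(K)$ in a manifold $W'$ with $\pi_1(W')\cong\Z$. In genus zero, the construction of $W'$ is surgery on a null-homologous sphere in $X$. Hence $W'$ has the same intersection form and Kirby--Siebenmann invariant as $X$. Applying \cite{HT} to $W'$, and then Freedman's classification, we obtain $W'\cong(S^1\times S^3)\#X\cong W$.
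\end{proof}

\end{document}
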